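\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathscr M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\eps}{\varepsilon}
\newcommand{\qu}{/\!\!/}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\End}{End}
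\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Riemann-Roch for singular symplectic reductions]{A local Riemann-Roch formula for singular symplectic reductions by compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act on a compact prequantized symplectic manifold. With no assumption on the zero level of the moment map, and no K\"ahler structure, we write the invariant Riemann-Roch number as a sum of convergent integrals over the strata of the symplectic quotient. Each integrand consists of the Chern character, the Todd form of the stratum, and a universal characteristic form determined by Molien series. Each integral is an invariant of the prequantized action. The almost complex structure has to satisfy a first order condition along the singular strata. We prove that this condition can always be met, and that the formula is false without it. This extends the formula of Delarue, Ioos and Ramacher for circle actions to all compact connected groups.
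\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $(M,\omega,\J)$ a compact connected Hamiltonian $G$-manifold, prequantized by a line bundle $L$. We denote by $\RR^G(M,L^m)$ the multiplicity of the trivial representation in the index of the Spin$^c$-Dirac operator twisted by $L^m$. Put
\[
Z:=\J^{-1}(0),\qquad \M_0:=Z/G,
\]
and assume $Z\neq\emptyset$. When $G$ acts freely on $Z$, quantization commutes with reduction \cite{Mei98,TZ98} in the form
\begin{equation}\label{regular}
\RR^G(M,L^m)=\int_{\M_0}e^{m\omega_0}\Td(\M_0).
\end{equation}
In general $\M_0$ is stratified by symplectic manifolds $(S,\omega_S)$, the connected components of the orbit type pieces \cite{SL91}. The problem of extending \eqref{regular} to this situation goes back to Sjamaar \cite{Sja95}. Delarue, Ioos and Ramacher \cite[Theorem 1.1]{DIR} gave a formula for $G=S^1$, assuming that the action on $Z$ is free away from the fixed points, and left general groups open. Here we treat all $G$ and all singularities.

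Let $J$ be an invariant compatible almost complex structure, with metric $g=\omega(\cdot,J\cdot)$ and Nijenhuis tensor $N_J$. At a point $x\in Z$ with stabilizer $H$, the symplectic slice splits as
\[
V_x:=(\g x\oplus J\g x)^\perp=V_x^H\oplus W_x,
\]
and $V_x^H$ is the tangent space of the stratum $S$ through $[x]$. The group $H$ acts on $L_x$ by a character $\chi$ which is trivial on the identity component $H^0$. By a \emph{slice type} we mean any triple $\tau=(H,W,\chi)$ formed by a compact group, a unitary representation with $W^H=0$, and a character of $H/H^0$. Thus every stratum has a slice type $\tau_S=(H_S,W_S,\chi_S)$.

Each stratum inherits an almost K\"ahler structure, and $\Td(S)$ is the Todd form of its canonical Hermitian connection. Orthogonal projection also gives a connection on the spaces $W_x$, and we write $\cR^{W_S}$ for $\frac i{2\pi}$ times its curvature. Details are in Section \ref{sec:conn}.

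\begin{definition}\label{def:adapted}
The structure $J$ is \emph{adapted at} $x\in Z$ if $N_J(u,v)\perp V_x^{G_x}$ for all $u,v\in\g_xV_x$. It is \emph{adapted} if this holds at every point of $Z$.
\end{definition}

The condition is empty at points with finite stabilizer and at isolated strata, and it holds if $J$ is integrable. Our main result is the following.

\begin{thm}\label{main}
To every slice type $\tau=(H,W,\chi)$ one can attach an invariant holomorphic germ $\mu_\tau$ at the origin of $\End_H(W)$ such that the following holds for all $G$ and $(M,\omega,\J,L)$ as above. Adapted almost complex structures exist, and for each of them and each integer $m\geq0$,
\begin{equation}\label{mainfla}
\RR^G(M,L^m)=\sum_{S\subset\M_0}\int_S e^{m\omega_S}\,\Td(S)\,\mu_{(H_S,W_S,\chi_S^m)}\big(\cR^{W_S}\big).
\end{equation}
Every integral converges absolutely, is independent of the adapted structure, and depends on $L$ only through $\chi_S$.
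\end{thm}

On the open stratum, $\mu$ equals $1$ if $\chi_S^m$ is trivial and $0$ otherwise. So the leading term of \eqref{mainfla} is the Hirzebruch integral \eqref{regular} itself, taken over the regular stratum. At a regular value, \eqref{mainfla} is Kawasaki's formula. The case $m=0$ computes the Todd genus of $M$, and the shifting trick yields all other multiplicities. There is also a version for characters of a commuting group, Theorem \ref{equiv}.

The \emph{local factors} $\mu_\tau$ are computed by invariant theory. Let $Z_W\subset W$ be the zero set of the quadratic moment map of $H$, and give $W$ the symplectic form $\frac i{2\pi}\sum dw_j\wedge d\bar w_j$. For positive definite $y\in\End_H(W)$, consider the Molien series
\[
\mathcal P_\tau(y):=\Tr\big(e^y\,\big|\,(\C[W]\otimes\C_\chi)^H\big)=\int_H\frac{\chi(h)\,dh}{\det_W(1-h^{-1}e^{-y})}\,.
\]

\begin{thm}\label{molien}
For all small positive definite $y\in\End_H(W)$,
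\begin{equation}\label{recursion}
\mu_\tau(y)=\mathcal P_\tau(y)-\sum_{S\neq\{0\}}\int_S e^{\omega_S-\langle yw,w\rangle}\,\Td\big(\cR^{TS}(y)\big)\,\mu_{\tau_S}\big(\cR^{W_S}(y)\big).
\end{equation}
Here $S$ runs over the strata of the cone $Z_W/H$, and $\cR(y)$ denotes the equivariant curvatures of the flat structure of $W$, reduced to $S$. Since $\dim W_S<\dim W$, this recursion determines all $\mu_\tau$.
\end{thm}

In particular, the poles at $y=0$ on the right of \eqref{recursion} cancel. For instance, the conifold point $\C^4\qu S^1$ with weights $(1,1,-1,-1)$ contributes $1/32$ to \eqref{mainfla}.

One would like \eqref{mainfla} to hold for every compatible $J$. This is false, for a reason that is invisible in K\"ahler geometry.

\begin{thm}\label{sharp}
There is a Hamiltonian circle action on $\mathbb T^2\times\C\mathrm P^4$, and an invariant compatible almost complex structure, for which all integrals in \eqref{mainfla} converge but the equality fails for every $m$.
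\end{thm}

Let us place these results among earlier ones. Meinrenken and Sjamaar \cite{MS99} identified $\RR^G(M,L)$ with the Riemann-Roch number of Kirwan's partial desingularization \cite{Kir85} and of nearby regular quotients. For the latter see also \cite{Zha99,Par01}. These formulas live on auxiliary spaces. In the K\"ahler case $\M_0$ is a projective variety and algebraic Riemann-Roch theory applies \cite{Sja95}. Recent work in that setting compares quotients by tori \cite{WY26} and describes the Szeg\H o kernel near a singular orbit \cite{Gal26}. The closest result is \cite{DIR}, which is proved by expanding the Witten integral. Its regular term is the image of the equivariant Todd form of $M$ under a Kirwan map, so its terms differ individually from ours. Remark \ref{rem:DIR} makes a comparison.

Our proof relies on \cite{MS99}, so desingularization enters the argument, though not the formula. We use Lerman's cuts \cite{Ler95} in the manner of the gluing arguments of \cite{DGMW95,Mei98}. The recursion \eqref{recursion} is modelled on the one by which Berline and Vergne \cite{BV07} define their local Euler-Maclaurin formula for polytopes. The iterated polar coordinates of Section \ref{sec:polar} are a local form of the resolution of a group action, compare \cite{AM11,Ram16}. We do not address whether the individual terms of \eqref{mainfla} are independent of the presentation of $\M_0$ as a quotient.

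Section \ref{sec:setup} sets up the characteristic forms. Section \ref{sec:geom} constructs adapted structures and polar charts, and Section \ref{sec:int} proves convergence and invariance of the integrals. The local factors are constructed in Section \ref{sec:factors}. Section \ref{sec:RR} contains the proofs of the three theorems and some examples.

\section{Background and setup}\label{sec:setup}

In Sections \ref{sec:setup}--\ref{sec:factors}, $G$ is any compact Lie group with a fixed invariant inner product on $\g$, and $M$ is any Hamiltonian $G$-manifold with $Z$ compact. Only the germ of $M$ along $Z$ matters. The bundle $L$ is any equivariant Hermitian line bundle such that $\g_x$ acts trivially on $L_x$ for $x\in Z$. We allow a compact connected group $K$ to act on $M$ and $L$, commuting with $G$ and preserving $\omega$ and $\J$. Almost complex structures, connections and tubular models are always $G\times K$-invariant. We write $Z_H:=\{x\in Z\,|\,G_x=H\}$.

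\subsection{Slice coordinates}
Let $x\in Z$, $A=G_x$ and $W=W_x$. By \emph{slice coordinates} at $x$ we mean an $A$-equivariant embedding $\Phi$ into $M$ of a neighborhood $U$ of $0$ in $V_0\times W$, where $V_0$ is a trivial representation. We require that $\Phi(0)=x$, that $G\times_AU\to M$ be an embedding, and that $Z=G\cdot\Phi(U\cap(V_0\times Z_W))$ near $Gx$.

The Marle-Guillemin-Sternberg normal form \cite{SL91} provides \emph{symplectic} slice coordinates, in which $\Phi^*\omega$ is constant and $\Phi^*\J$ is the quadratic moment map of $W$. One obtains other slice coordinates on replacing the coordinates of $V_0$ by invariant functions whose differentials are independent on $V_0$.

\subsection{Reduced connections}\label{sec:conn}
A \emph{datum} consists of a compatible $J$ and Hermitian connections on $(TM,J)$ and $L$. It is called adapted if $J$ is. For an equivariant bundle $E$ with invariant connection, set $\J^E(\xi):=\mathcal L_\xi+\nabla_{\xi_M}$, where $\mathcal L_\xi$ is the infinitesimal action on sections. At a zero of $\xi_M$, this endomorphism is the action of $\xi$ on the fiber.

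Define $\Theta_x:T_xM\to\g_x^\perp$ by requiring $\Theta_x(v)_M$ to be the orthogonal projection of $v$ onto $\g x$. Let $P$ be the orthogonal projection onto $V_x$. Over $Z_H$ we put
\begin{equation}\label{redconn}
\bar\nabla^V:=P\big(\nabla^{TM}-\J^{TM}(\Theta)\big)P,\qquad\bar\nabla^L:=\nabla^L-\J^L(\Theta).
\end{equation}
Along $Z_H$ the form $\Theta$ takes values in $(\h^\perp)^H$. Hence $\bar\nabla^V$ commutes with $H$ and preserves $V^H\oplus W$. For $y\in\fk_\C$, the equivariant curvatures are
\[
\cR(y):=\tfrac i{2\pi}\bar\nabla^2+\mathcal L_y+\bar\nabla_{y_M},\qquad \cR:=\cR(0).
\]
They are horizontal and equivariant for the principal bundle $Z_H\to Z_H/N_G(H)$, whose base is a union of strata.

The \emph{canonical} datum of $J$ consists of $\nabla^g-\frac12J\nabla^gJ$, where $\nabla^g$ is the Levi-Civita connection, and of the prequantum connection. This is the datum meant in the introduction. For it $\cR^L=\omega_S$, and by the formulas of Gauss and O'Neill $\bar\nabla$ is the canonical Hermitian connection of $S$ on $V^H=TS$.

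A \emph{system of local factors} is a family of holomorphic germs $\mu_\tau$ on $\End_H(W)$ which is invariant under isomorphisms of slice types, and such that $\mu_\tau(y+\xi)=\mu_\tau(y)$ for $\xi\in\h^H$. Given such a system, the form
\begin{equation}\label{Omega}
\Omega_S(y):=e^{\cR^L(y)}\Td\big(\cR^{TS}(y)\big)\,\mu_{\tau_S}\big(\cR^{W_S}(y)\big),\qquad\Td(X):=\det\frac X{1-e^{-X}},
\end{equation}
descends to $S$ and is annihilated by $d-2\pi i\,\iota_{y}$. It does not depend on the inner product of $\g$, since a change of the latter alters $\Theta$ by a form with values in $\h^H$. We write
\[
I_S(y):=\int_S\Omega_S(y),\qquad I(M):=\sum_SI_S.
\]

\subsection{Two known Riemann-Roch theorems}\label{sec:known}
For a slice type $\tau=(H,W,\chi)$, write $W=W_0\oplus W'$ with $W_0=W^\h$ and $W'=\h W$. We say that $\tau$ is of \emph{orbifold type} if $Z_W=W_0$. In that case we set, with $\Gamma=H/H^0$,
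\begin{equation}\label{kawfactor}
\mu_\tau(y):=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma,\ W_0^\gamma=0}\frac{\chi(\gamma)}{\det_{W_0}(1-\gamma^{-1}e^{-y})}\,.
\end{equation}
Suppose that all slice types of $M$ are of orbifold type. Then $\M_0$ is an orbifold, \eqref{redconn} defines orbifold connections, and for small $y$
\begin{equation}\label{kawasaki}
\Tr\big(e^y\,\big|\,\RR(\M_0,L_0)\big)=I(M)(y).
\end{equation}
This is the index formula of Kawasaki and Vergne \cite{Kaw81,Ver96}, sorted by strata. Indeed, in a chart $O/\Gamma$ their integrand is $|\Gamma|^{-1}$ times the sum of the Atiyah-Segal-Singer forms on the sets $O^\gamma$. For almost all $v\in O^\gamma$, the element $\gamma$ fixes no nonzero vector normal to $O^{\Gamma_v}$. Moreover, $O\to O/\Gamma$ has degree $[\Gamma:\Gamma_v]$ over the stratum of $v$.

The partial desingularization is obtained by finitely many symplectic blow-ups of a neighborhood of $Z$. Each is attached to a closed, non-open infinitesimal orbit type component of the zero level, and is recalled in Section \ref{sec:blowup}. The result is a Hamiltonian manifold $\widetilde M$ whose slice types are all of orbifold type. It carries the pullback $\widetilde L$ of $L$.

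\begin{thm}[{\cite[Theorems 2.4, 2.7 and 2.9]{MS99}}]\label{MS}
In the setting of the introduction, and for any choices made in the blow-ups, $\RR^G(M,L^m)=\RR(\widetilde\M_0,\widetilde L^m_0)$ for all $m\geq0$, as virtual characters of $K$.
\end{thm}

\section{Geometry of the zero level set}\label{sec:geom}

\subsection{Tubular models}\label{sec:tube}
The points of $Z$ whose stabilizers have a given dimension form a submanifold. Let $Z_F$ be an invariant, relatively compact, open subset of it. Using an auxiliary $J$, define vector bundles over $Z_F$ by
\[
\fa_x=\g_x,\qquad\fm_x=\g_x^\perp,\qquad\cV_x=V_x^{\g_x},\qquad\cW_x=\g_xV_x.
\]
We may assume that $\cW$ has constant rank $l$. One has $TZ_F=\cV\oplus\fm$, and $\fm$ is the kernel of $\omega|_{Z_F}$. Let $\vartheta$ be the projection onto $\fm$. Choose metric connections on these bundles, complex linear on $\cV$ and $\cW$, such that $\J^E(\xi)_x=0$ for $\xi\in\fm_x$. This is achieved on replacing any $\nabla$ by $\nabla-\J^E(\vartheta)$.

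Let $Y$ be a Hamiltonian $U(l)$-manifold with small moment map. On the bundle over $Z_F$ associated with $\cW$ and with fiber $Y$, add the minimal coupling form to $\omega|_{Z_F}$. Then take the fiber product with $\fm^*\ni\nu$ and add $d\langle\nu,\vartheta\rangle$. Near $\nu=0$ this gives a Hamiltonian manifold $M_Y$. With suitable signs its moment map is
\[
\J(x,\nu,w)=\nu+\J_{\fa_x}(w),
\]
where $\J_{\fa_x}$ is the moment map of $\fa_x$ on the fiber $Y_x$. If $Y$ is a small ball in $\C^l$, then $M_Y$ is isomorphic to a neighborhood of $Z_F$ in $M$, by the equivariant constant rank embedding theorem \cite{SL91,MS99}.

The connections give a splitting
\[
TM_Y=\cV\oplus T^v\oplus(\fm\oplus\fm^*),
\]
where $T^v$ is tangent to $Y$. Let $\omega'$ be the direct sum of the symplectic forms of the three summands. Write $\omega=\omega'(\beta\cdot,\cdot)$ and put $\alpha:=\beta^{-1/2}$, so that $\omega(\alpha\cdot,\alpha\cdot)=\omega'$.

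The difference $\omega-\omega'$ is horizontal. It consists of a term linear in $\nu$ and of the pairing of the moment map of $Y$ with the curvature $R^\cW$. For $\xi\in\fm_x$, the form $\iota_\xi R^\cW=-\nabla\J^\cW(\xi)$ takes values at $x$ in the image of $\fa_x$. Consequently:
\begin{equation}\label{modJ}
\text{modulo the components of $\J$, $\alpha$ preserves $\cV$ and is the identity on $T^v\oplus\fm\oplus\fm^*$.}
\end{equation}

If $Y$ is K\"ahler, we obtain a \emph{split datum} on $M_Y$ as follows. Take the direct sum of the complex structures and of the connections of the three summands, transport it by $\alpha$, and pull back $L$ with a connection from $Z_F$.

\subsection{Adapted almost complex structures}
Let $J$ be any compatible structure on $M_Y$. Then $\hat J:=\alpha^{-1}J\alpha$ is compatible with $\omega'$. Its reduction along the isotropic subbundle $\fm$ is a complex structure $\bar J$ on $\cV\oplus T^v$.

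For $z\in Z$ lying over $x$, let $\bar V_z$ be the orthogonal complement of $\fa_xz\oplus\bar J\fa_xz$ in $\cV_x\oplus T^v_z$. The space $\g_z\bar V_z$ is vertical, because $\g_z\subset\fa_x$ acts trivially on $\cV_x$. Suppose that $U=U^h+U^v$ and $U'$ are complex sections of $\cV\oplus T^v$ along $Y_x$, with vertical values $u,u'$ at $z$. We put
\[
\{U,U'\}:=\partial_uU'^h-\partial_{u'}U^h+[U^v,U'^v](z).
\]

\begin{lem}\label{nijenhuis}
The structure $J$ is adapted at $z$ if and only if $\omega'(\{U,U'\},\sigma)=0$ whenever $U,U',\sigma$ are of type $(1,0)$ for $\bar J$, $u,u'\in\g_z\bar V_z\otimes\C$ and $\sigma\in\bar V_z^{G_z}\otimes\C$. In particular, split data are adapted.
\end{lem}

\begin{proof}
On vector fields of type $(1,0)$, the tensor $N_J$ is a nonzero multiple of the $(0,1)$-part of the bracket. So adaptedness is the vanishing of $\omega([\tilde U,\tilde U'],\tilde\sigma)$ for such fields, with values at $z$ in the complexifications of $\g_zV_z$, $\g_zV_z$ and $V_z^{G_z}$.

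Reduction modulo $\fm$ identifies $V_z$ with $\bar V_z$. A section $U$ of type $(1,0)$ for $\bar J$ lifts to a section $\tilde U=\alpha(U+\eta)$ of type $(1,0)$ for $J$, with $\eta$ in $\fm\otimes\C$. Extend $\tilde U$ from $Y_x$ to a transversal of the $\fm_x$-directions, and from there by translation with $\exp\fm_x$. Do the same for $U'$.

The bracket at $z$ now involves derivatives of the coefficients only along $u$ and $u'$. These vectors lie in $\ker d\J$. By \eqref{modJ} we may therefore compute with $\tilde U=\alpha U^h+U^v+\eta_M$. The terms containing $\eta_M$ or $\eta'_M$ contribute elements of $\g z\otimes\C$, and this space is $\omega$-orthogonal to $V_z$. Since $U^h$ and $U'^h$ vanish at $z$, the other terms give $\alpha\{U,U'\}$. This proves the criterion.

For a split datum, $\{U,U'\}$ is of type $(1,0)$ because $Y$ is K\"ahler. Hence it is $\omega'$-orthogonal to $\sigma$.
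\end{proof}

\begin{prop}\label{extension}
Let $C\subset Z$ be closed and invariant, and let $J$ be adapted at all points of $Z$ near $C$. Then some adapted structure agrees with $J$ near $C$. In particular, adapted structures exist.
\end{prop}

\begin{proof}
We use descending induction on $d$. Suppose that $J$ is adapted on an invariant open set $O\subset Z$ which contains the compact set $C_1:=C\cup\{x\in Z\,|\,\dim G_x>d\}$. The set $C_2$ of points of $Z\setminus O$ with $\dim G_x=d$ is compact. Take a tubular model, with $Y$ a ball, over some $Z_F\supset C_2$.

Choose an invariant function $t:M\to[0,1]$ that vanishes near $C_2$ and equals $1$ outside a compact subset of the tube disjoint from $C_1$. In the tube $T^v$ is the pullback of $\cW$, so we can define a compatible structure $J_1$ by
\[
\hat J_1(x,\nu,w):=\hat J\big(x,\nu,t(x,\nu,w)\,w\big).
\]
It agrees with $J$ where $t=1$.

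Let $z=(x,0,w)\in Z$. The differential of the invariant function $t$ kills $\g_zT_zM$, so in Lemma \ref{nijenhuis} we may treat $t$ as a constant. If $t(z)=0$, then $\bar J_1$ is constant along the fiber and $J_1$ is adapted at $z$. If $t(z)>0$, the points $z$ and $z'=(x,0,t(z)w)$ have the same stabilizer and the same space $\bar V$. The expression $\{U,U'\}$ for $J_1$ at $z$ is $t(z)$ times the one for $J$ at $z'$. So $J_1$ is adapted at $z$ whenever $z'\in O$.

Every point with $d$-dimensional stabilizer lies in $C_2$ or in $O$. It follows that $J_1$ is adapted near all these points, and near $C_1$.
\end{proof}

\subsection{Polar charts}\label{sec:polar}
The forms $\Theta$ and $P$ are singular at the boundary of a stratum. They become smooth in iterated polar coordinates. The next lemma is local and does not require $Z$ to be compact.

\begin{lem}\label{polar}
Let $\Phi$ be slice coordinates at $x\in Z$, and let $S$ be a stratum with $[x]\in\overline S$. Near $[x]$, the stratum $S$ is covered by finitely many charts of the following kind. Each is a smooth map $\phi:Q\to Z$ from a compact box of dimension $\dim S$. The complement $Q^\circ$ of certain faces is mapped into a single $Z_H$ and is embedded in $S$. One has
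\[
\phi(s)=\Phi(s,0)\ \text{ if }[x]\in S,\qquad\phi(s,r,q)=\Phi(s,r\psi(q))\ \text{ otherwise},
\]
where $s\in V_0$, $0\le r\le\eps$ and $|\psi|=1$. Moreover:
\begin{enumerate}
\item[(a)] The orbit tangent spaces over $Q^\circ$ extend to a smooth subbundle of $\phi^*TM$.
\item[(b)] Let $g_b$ and $\zeta_b$ be smooth families of $G$-invariant Riemannian metrics and vector fields, and let $\Theta_b$ be defined by $g_b$. Then $\phi^*\Theta_b$ and $\Theta_b(\zeta_b)\circ\phi$ extend smoothly to $Q$, jointly in $b$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $[x]\in S$ is clear. For the other case we use induction on $\dim W$. Let $A=G_x$, $\fa=\g_x$, $\fm=\fa^\perp$, and let $u\in Z_W$ be a unit vector. Since $\C u\perp\fa u$, the fixed part of the slice of the $A$-space $V_0\times W$ at $(0,u)$ contains $V_0\oplus\C u$. Hence the induction hypothesis applies at $(0,u)$, and we can include the coordinates of $V_0$ and $|w|-1$ among the slice coordinates there. Setting these equal to zero in the resulting charts gives maps $\psi$ into the unit sphere of $Z_W$. By compactness, finitely many $u$ suffice.

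The tangent space to the orbit at $\phi(s,r,q)$ is the direct sum of $\fm\phi$ and $d\Phi(\fa\psi(q))$. This gives (a).

For (b) we drop the index $b$. The metric $g$ induces an $A$-invariant quotient metric on $TU\cong(TU\oplus\fm)/\fm$. Let $\Theta'$ be the corresponding form for the $A$-action on $U$, and let $\Pi$ be the orthogonal projection onto the $\fm$-directions. For $v\in TU$,
\[
\Theta(v)=\Theta'(v)+\Pi\big(v-\Theta'(v)_M\big).
\]
Likewise, the orthogonal projection of $\zeta$ onto $TU\oplus\fm$ is the sum of an $A$-invariant vector field on $U$ and a smooth $\fm$-component. So we may assume $G=A$ and $M=U$.

Regard $g$ as a matrix-valued function and put $g_{s,r}(v,w):=g(s+rv,rw)$. This is a family of invariant metrics which is smooth down to $r=0$. Let $\Theta^{s,r}$ be the associated forms. For $r>0$ the map $(v,w)\mapsto(s+rv,rw)$ is an equivariant homothety from $g_{s,r}$ to $g$. Hence, with the right-hand sides evaluated at $(0,\psi(q))$,
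\[
\phi^*\Theta(\partial_q)=\Theta^{s,r}(\partial_q\psi),\qquad\phi^*\Theta(\partial_{s_i})=\frac{\Theta^{s,r}(e_i)}r,\qquad\phi^*\Theta(\partial_r)=\frac{\Theta^{s,r}(E)}r.
\]
Here the $e_i$ are the constant vector fields on $V_0$, and $E$ is the Euler field of $W$. These fields are invariant, so the first expression and the two numerators are smooth by induction. The metric $g_{s,0}$ is constant and $A$-invariant, so $e_i$ and $E$ are orthogonal to the orbits for it. Thus the numerators vanish at $r=0$, and the quotients are smooth.

Finally, write $\zeta=\sum\zeta^ie_i+\zeta_W$. By invariance $\zeta_W$ vanishes on $V_0$, so $\zeta_{s,r}(v,w):=r^{-1}\zeta_W(s,rw)$ is a smooth family of invariant vector fields. Therefore $\Theta(\zeta_W)\circ\phi=\Theta^{s,r}(\zeta_{s,r})$ is smooth as well.
\end{proof}

\section{Integrals over the strata}\label{sec:int}

Throughout this section we fix a system of local factors.

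\subsection{Convergence}

\begin{prop}\label{convergence}
For any datum and small $y$, the form $\Omega_S(y)$ extends smoothly to the box $Q$ in every polar chart. The integral $I_S(y)$ converges absolutely and is holomorphic in $y$.
\end{prop}

\begin{proof}
The subbundle in Lemma \ref{polar}(a) is isotropic by continuity, hence orthogonal to its image under $J$. So $P$ is smooth on $Q$. The projection onto $V^H$ is obtained from $P$ by averaging over $H$. By Lemma \ref{polar}(b), $\Theta$ and $\Theta(y_M)$ are smooth on $Q$. Thus the connections \eqref{redconn} and their equivariant curvatures extend smoothly. As $Z$ is compact, finitely many charts cover $S$.
\end{proof}

\subsection{Boundary values}
Let $[x]\in\overline S\setminus S$, and take symplectic slice coordinates at $x$. Near $[x]$, the stratum $S$ is a product $V_0\times(0,\eps)\times\Lambda$, where $\Lambda$ is a union of strata of the link. By Lemma \ref{polar} and equivariance, the preimage of $S$ in $Z$ acquires a boundary $\cB$ at $r=0$, to which $\Theta$ and $P$ extend smoothly.

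Projecting $d\Phi(0,u)$ orthogonally to the slice and normalizing, we identify $\cB$ with a set of pairs $(x',u)$. Here $x'\in G\cdot\Phi(V_0\times0)$, and $u\in Z_{W_{x'}}$ is a unit vector of the appropriate orbit type. One has $\cB/G=V_0\times\Lambda$. On $\cB$ the bundles $TM$ and $L$, their connections, and the endomorphisms $\J^E(\xi)$ are pulled back under $(x',u)\mapsto x'$.

\begin{lem}\label{boundary}
At $(x',u)\in\cB$, the map $P$ is the projection onto the orthogonal complement of $\g_{x'}u\oplus J\g_{x'}u$ in $V_{x'}$. The kernel of $\Theta$ on $T\cB$ consists of the velocities of the curves $(x'(t),u(t))$ satisfying
\begin{equation}\label{horizontal}
\dot x'\perp\g x',\qquad g(\xi u,\nabla^g_tu)=0\quad\text{for all }\xi\in\g_{x'}.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from the proof of Lemma \ref{polar}(a).

Take a curve which satisfies \eqref{horizontal} at $t=0$, and extend it to a family $p(t,r)$ transverse to $\cB$. After rescaling $r$ and translating by a family of the form $\exp(r\eta(t))$, we may assume that in $M$ we have $p(t,0)=x'(t)$ and $\partial_rp(t,0)=u(t)$.

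Let $\xi\in\g_{x'}$ and $\eta\in\g_{x'}^\perp$, where $x'=x'(0)$. The Killing field $\xi_M$ vanishes at $x'$. So its second covariant derivative vanishes there, and its first derivative is the linear action of $\xi$. The image of that action is orthogonal to the fixed vector $\dot x'$, and $\xi u$ is orthogonal to $\g x'$. Taylor expansion at $t=0$ therefore gives
\[
g(\xi_M,\partial_tp)=r^2g(\xi u,\nabla^g_tu)+O(r^3)=O(r^3),
\]
together with $g(\eta_M,\partial_tp)=O(r)$ and $g(\xi_M,\eta_M)=O(r^2)$. Also $|\xi_M|^2=r^2|\xi u|^2+O(r^3)$. Solving the linear system that defines $\Theta$, we find $\Theta(\partial_tp)=O(r)$.

So the solutions of \eqref{horizontal} lie in $\ker\Theta$. They form a complement to the orbit directions in $T\cB$, hence they make up the whole kernel.
\end{proof}

\begin{prop}\label{stokes}
Let $\eta=f_0\,df_1\wedge\dots\wedge df_k$, with $G$-invariant smooth functions $f_i$ on $M$. If the datum is adapted, then $\int_Sd(\eta\wedge\Omega_S(y))=0$.
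\end{prop}

\begin{proof}
By a partition of unity, it suffices to treat $f_0$ supported near one orbit $Gx\subset Z$. We use induction on $\dim W_x$. If $[x]\in S$ or $[x]\notin\overline S$, the ordinary Stokes theorem applies.

Otherwise, let $\rho$ be a cutoff function equal to $1$ near $0$. The points with $r>0$ have smaller $\dim W$, so the claim holds for $(1-\rho(r/\delta))\eta$. Let $\delta\to0$. Dominated convergence in the polar charts yields
\begin{equation}\label{bdryterm}
\int_Sd(\eta\wedge\Omega_S)=\pm\int_{\cB/G}(\eta\wedge\Omega_S)|_{r=0}.
\end{equation}

Let the circle act on $\cB$ by $u\mapsto e^{\theta J}u$, and let $X$ be its generator. Since $u\in Z_{W_{x'}}$, the vector $Ju$ is orthogonal to $\g_{x'}u$. Hence $\Theta(X)=0$ by Lemma \ref{boundary}, and $X$ projects to a nowhere vanishing field on $\cB/G$. The projection $P$ is invariant under the circle.

We claim that $\Theta$ is invariant too. In an almost K\"ahler manifold, $g((\nabla^g_\sigma J)u,v)$ is a constant multiple of $g(N_J(u,v),J\sigma)$. Take $\sigma=\dot x'\in V_{x'}^{G_{x'}}$. The endomorphism $\nabla_\sigma^gJ$ commutes with $G_{x'}$, and adaptedness says that its compression to $\g_{x'}V_{x'}$ vanishes. In the identity
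\[
\nabla^g_t(e^{\theta J}u)=e^{\theta J}\nabla^g_tu+\sin\theta\,(\nabla^g_\sigma J)u,
\]
the last term is therefore orthogonal to $\xi e^{\theta J}u$. So the circle preserves the conditions \eqref{horizontal}, which proves the claim.

It follows that the connections \eqref{redconn} on $\cB$ are basic for the circle, so their curvatures are annihilated by $\iota_X$. The same is true of $\eta$. Hence the top degree part of the integrand on the right of \eqref{bdryterm} is zero.
\end{proof}

\subsection{Invariance}

\begin{prop}\label{invariance}
The function $I_S(y)$ is the same for all adapted data.
\end{prop}

\begin{proof}
Given two adapted data, consider $M\times\mathbb T^2$, with coordinates $(t,t')$ and trivial action on the second factor. By Proposition \ref{extension}, it carries an adapted datum which is the product of the first datum with the flat one near $t=0$, and the product of the second datum with the flat one near $t=\frac12$.

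Let $f(t)$ rise from $0$ to $1$ in the first of these regions, return to $0$ in the second, and be locally constant elsewhere. Apply Proposition \ref{stokes} to $S\times\mathbb T^2$ and $\eta=f\,dt'$. The form $dt'\wedge d\Omega=-2\pi i\,\iota_y(dt'\wedge\Omega)$ has no component of top degree. Hence $\int df\wedge dt'\wedge\Omega=0$. Up to sign, this integral is the difference of the two values of $I_S$.
\end{proof}

From now on, $I_S$ and $I(M)$ are computed with adapted data.

\section{Construction of the local factors}\label{sec:factors}

\subsection{Integration over the fiber}
Let $\tau=(A,W,\chi)$ be a slice type, with $W=W_0\oplus W'$ as in Section \ref{sec:known}. Let $Y$ be a compact K\"ahler Hamiltonian $U(W')$-manifold. The centralizer $U(W')^A$ is connected and acts on each stratum $S'$ of $Y\qu A$. For small $y=y_0\oplus y'\in\End_A(W)$, put
\begin{equation}\label{Xi}
\Xi^Y_\tau(y):=\sum_{S'}\int_{S'}\Td\big(\cR^{TS'}(y')\big)\,\mu_{(H,\,W_0\oplus W_{S'},\,\chi|_H)}\big(y_0\oplus\cR^{W_{S'}}(y')\big).
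\end{equation}
The sum runs over those strata $S'$ whose stabilizer $H$ satisfies $W_0^H=0$. By the proof of Proposition \ref{convergence}, $\Xi^Y_\tau$ is holomorphic near $0$. It does not change if the K\"ahler form of $Y$ is rescaled.

\begin{lem}\label{fiber}
Let $Z_F$ be compact, and give $M_Y$ a split datum. Then
\[
I(M_Y)(y)=\sum_{F'\subset Z_F/G}\int_{F'}e^{\cR^L(y)}\Td\big(\cR^{TF'}(y)\big)\,\Xi^Y_{\tau_{F'}}\big(\cR^{W_{F'}}(y)\big).
\]
The sum runs over the strata of $\M_0$ contained in $Z_F/G$, and the curvatures are those of the reduced connections of $\cV$, $\cW$ and $L$.
\end{lem}

\begin{proof}
Let $z$ be a point of the zero level of $M_Y$ over $x\in Z_F$. By \eqref{modJ}, the orbit tangent space at $z$ is the orthogonal sum of $\fm_x$ and of the vertical space $\fa_xz$. Hence $V_z$ is the orthogonal sum of $\cV_x$ and of the slice of $Y_x$ at $z$. Moreover $\Theta$ is the sum of $\vartheta$ and of the form $\Theta$ of the fiber, applied to the vertical component.

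The algebra $\fa_x$ acts trivially on $\cV_x$ and $L_x$. So the reduced connections on $\cV$ and $L$ are pulled back from $Z_F$. The reduced connection on the vertical slice is the one associated with the connection of $\cW$ and with the reduced connection of the fiber.

Let $F'$ have slice type $(A,W_0\oplus W',\chi)$, so that $\cV=TF'\oplus W_0$ and $\cW=W'$ along it. Locally over $F'$, the quotient $M_Y\qu G$ is a bundle with fiber $Y\qu A$ and structure group $U(W')^A$. A stratum $S'$ of the fiber, with stabilizer $H$, sweeps out a submanifold of a stratum of $M_Y\qu G$. Its normal space in that stratum is $W_0^H$. So it is a null set unless $W_0^H=0$, and in that case its slice type is the one in \eqref{Xi}.

The Chern-Weil homomorphism sends equivariant characteristic forms of the fiber to the characteristic forms of the associated connections \cite[Section 7.6]{BGV}. Fubini's theorem, which applies by Proposition \ref{convergence}, now gives the formula.
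\end{proof}

\subsection{Definition of the factors}
Let $Y_-$ be obtained from the ball $\{|w|\le3\}\subset\C^l$, and $Y_0$ from the shell $\{1\le|w|\le3\}$, by collapsing the Hopf circles in the boundary. Thus $Y_-$ is a projective space and $Y_0$ is its blow-up at the origin. Using the Calabi ansatz, fix compatible $U(l)$-invariant K\"ahler metrics on them. We choose the metric of $Y_-$ flat for $|w|\leq5/2$, and that of $Y_0$ equal to it for $|w|\geq3/2$.

We define $\mu_\tau$ for $\tau=(A,W,\chi)$ by induction on $\dim A$. If $\tau$ is of orbifold type, we use \eqref{kawfactor}. Otherwise we impose
\begin{equation}\label{defmu}
\Xi_\tau^{Y_-}=\Xi_\tau^{Y_0}.
\end{equation}
This is a valid definition. The origin of $Y_-$ is a stratum and contributes $\mu_\tau(y)$ to the left-hand side. No other point of the zero level of $Y_-$ or $Y_0$ is fixed by $\fa$. Away from the collapsed spheres this holds because $(W')^\fa=0$. On those spheres, $\fa$ would act on a line $\C w$ by a character proportional to the moment map at $w$, hence trivially. So all other terms of \eqref{defmu} involve groups of smaller dimension.

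The germs so defined are holomorphic and invariant under isomorphisms. Let $\xi\in\fa^A$. On a stratum $S'$ with stabilizer $H$, we have that $\cR(y'+\xi)-\cR(y')$ is the action of the $\h$-component of $\xi$, which lies in $\h^H$. By induction, $\mu_\tau(y+\xi)=\mu_\tau(y)$. We have thus constructed a system of local factors, and we use it from now on.

\subsection{Invariance under blow-up}\label{sec:blowup}
Let $Z_F$ be a closed infinitesimal orbit type component of $Z$ which is not open in $Z$. Then no slice type along $Z_F$ is of orbifold type. In a tubular model of $M$, remove $\{|w|<\eps\}$ and collapse the Hopf circles in $\{|w|=\eps\}$. The result is the blow-up $M_+$ used in Theorem \ref{MS}. On the tube we identify $L$ with the pullback of $L|_{Z_F}$, and this defines the pulled back bundle on $M_+$.

\begin{prop}\label{blowup}
One has $I(M_+)=I(M)$.
\end{prop}

\begin{proof}
Rescale $Y_-$ and $Y_0$ by a small factor $\eps$, and give $M_{Y_-}$ and $M_{Y_0}$ split data. By Lemma \ref{nijenhuis} and Proposition \ref{extension}, $M$ has an adapted datum which is split, with flat fiber, on $\{|w|\le5\eps/2\}$. Give $M_+$ the datum that equals that of $M_{Y_0}$ for $|w|\le2\eps$ and that of $M$ for $|w|\geq2\eps$. It is smooth and adapted.

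Cut all four spaces along $|w|=2\eps$. Then $M\sqcup M_{Y_0}$ and $M_+\sqcup M_{Y_-}$ decompose into the same pieces with the same data. Since the integrands \eqref{Omega} are local,
\[
I(M)+I(M_{Y_0})=I(M_+)+I(M_{Y_-}).
\]
By Lemma \ref{fiber} and \eqref{defmu}, $I(M_{Y_0})=I(M_{Y_-})$. By Proposition \ref{invariance}, the special choice of data is immaterial.
\end{proof}

\section{Invariant Riemann-Roch formula}\label{sec:RR}

\subsection{Proof of Theorem \ref{main}}
We prove the following more general statement.

\begin{thm}\label{equiv}
In the setting of the introduction, let a compact connected group $K$ act on $(M,L)$ as in Section \ref{sec:setup}. For every adapted datum, every $m\geq0$, and all $y$ in a neighborhood of $0\in\fk_\C$ that is independent of $m$,
\[
\Tr\big(e^y\,\big|\,\RR^G(M,L^m)\big)=\sum_S\int_Se^{m\cR^L(y)}\Td\big(\cR^{TS}(y)\big)\,\mu_{(H_S,W_S,\chi_S^m)}\big(\cR^{W_S}(y)\big).
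\]
\end{thm}

\begin{proof}
The right-hand side is $I(M)$ for the bundle $L^m$. By Proposition \ref{blowup} it equals $I(\widetilde M)$. For small $y$ this equals the left-hand side, by \eqref{kawasaki} and Theorem \ref{MS}. As $m$ varies, only finitely many local factors occur on the right. So both sides are holomorphic on a fixed ball, and the identity holds there.
\end{proof}

Taking $K$ trivial and the canonical datum gives \eqref{mainfla}. The remaining claims of Theorem \ref{main} are Propositions \ref{extension}, \ref{convergence} and \ref{invariance}. \qed

\subsection{Proof of Theorem \ref{molien}}
Let $\tau=(H,W,\chi)$ with $W\neq0$, the case $W=0$ being clear from \eqref{kawfactor}. Let $K=U(W)^H$, and let $e$ be the order of $\chi$. We apply Theorem \ref{equiv} to a compactification of the cone and let $m\to\infty$.

Embed $H$ in some $G=U(n)$. The smooth affine variety $M^\circ:=G_\C\times_{H_\C}W$ carries a $G_\C\times K_\C$-equivariant line bundle $L^\circ$ induced by $\chi$. Take the closure of $M^\circ$ in an equivariant projective embedding that contains it in an affine chart as a closed subset, and resolve its singularities equivariantly. This gives a smooth projective $M\supset M^\circ$ with an ample invariant effective divisor $D$ whose support is $M\setminus M^\circ$.

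Extend $L^\circ$ equivariantly to $M$, and twist it by a large multiple of $D$. We obtain an ample bundle $L$ such that the trivializing section of $(L^\circ)^e$ extends to an invariant section $\sigma$ of $L^e$, vanishing exactly on $D$. An invariant positive metric on $L$ makes $M$ a prequantized K\"ahler manifold.

Let $m=1+ej$. The spaces $\sigma^{-j}H^0(M,L^m)^G$ increase with $j$, and their union is $H^0(M^\circ,L^\circ)^G=(\C[W]\otimes\C_\chi)^H$. By Kodaira vanishing, for positive definite $y$,
\begin{equation}\label{limit}
\lim_{j\to\infty}\Tr\big(e^y\,\big|\,\RR^G(M,L^m)\big)=\mathcal P_\tau(y).
\end{equation}

We use the correspondence between $G$-orbits in $Z$ and closed semistable $G_\C$-orbits \cite{Sja95}. The orbit $G_\C/H_\C$ is closed in $M^\circ=\{\sigma\neq0\}$, and therefore in the semistable locus. So it contains a point $x\in Z$. The slice type of $x$ is $K$-equivariantly isomorphic to $\tau$, and $K$ fixes $x$ and $L_x$.

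Write $\cR^L(y)=\omega_S-h$, where $h=-\J^L(y)$ is a continuous real function on $\M_0$ with $h([x])=0$. We claim that $h>0$ elsewhere. Let $p\in Z$ be a minimum point of $h$. On the stratum of $[p]$, the function $h$ is a Hamiltonian for the flow of $iy$, so this flow fixes $[p]$. For some $k$, choose a $G$-invariant section $f$ of $L^{ek}$ which is an eigenvector of $y$ and does not vanish at $p$. Its eigenvalue is $-ek\,h(p)$.

Now $f/\sigma^k\in\C[W]^H$, and on that space $y$ has negative eigenvalues except on the constants. So $h(p)\geq0$. If $h(p)=0$, then $f$ is a multiple of $\sigma^k$, and $p\in M^\circ$. The image of $p$ in $W\qu H_\C$ is fixed by $\exp(\R y)$, so it is the vertex. Thus $[p]=[x]$, which proves the claim.

Consequently, outside any neighborhood of $[x]$ the integrals in Theorem \ref{equiv} decay exponentially in $m$. Near $x$ take $K$-equivariant symplectic slice coordinates, in which $V_0=0$ and $\cR^L(y)=\omega_S-\langle yw,w\rangle$. The point $[x]$ contributes $\mu_\tau(y)$.

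On each other stratum, replace $r$ by $r/\sqrt m$. The factor $e^{m\cR^L(y)}$ becomes $e^{\omega_S-\langle yw,w\rangle}$. The remaining factor is smooth in the polar charts, so it converges boundedly to its restriction to $r=0$. By Lemma \ref{boundary}, this restriction is the same as for the flat space $W$. For $W$ itself the factor is dilation invariant and has no $dr$-component, so it equals its restriction to $r=0$. Dominated convergence and \eqref{limit} now give \eqref{recursion}.

Finally, the small positive definite elements form an open subset of a real form of $\End_H(W)$. So \eqref{recursion} determines the germ $\mu_\tau$. \qed

\subsection{Proof of Theorem \ref{sharp}}
Let $\Sigma$ be a flat torus of area $1$ with holomorphic coordinate $\zeta$. Let $S^1$ act on $M=\Sigma\times\C\mathrm P^4$ with weights $(0,1,1,1,-1)$ on the homogeneous coordinates, and normalize the moment map to vanish on $F=\Sigma\times[1:0:0:0:0]$. This is the only part of $Z$ with infinite stabilizer. Its normal space is $W=\C^3\oplus\C\ni(w_+,w_-)$.

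Let $J_0$ be the product K\"ahler structure. Consider the $1$-form on $\Sigma$
\[
n(w_+,w_-):=d\bar\zeta\cdot\big((\bar w_-,0,0),\,-\bar w_{+,1}\big).
\]
Its values are skew-symmetric, antilinear, equivariant endomorphisms of $W$, and $n(J_0\sigma)=-J_0n(\sigma)$. So the symmetric tensor defined by $\gamma(\sigma,v)=g_0(n(\sigma)w,v)$, for $\sigma\in T\Sigma$ and $v\in W$, is invariant and $J_0$-anti-invariant. Hence there are invariant compatible structures $J_t$, $0\le t\le1$, which equal $J_0$ outside a small neighborhood of $F$, and whose metrics are $g_0+t\gamma+O(|w|^2)$.

Along $F$, the Levi-Civita connection of $J_t$ is $d+tn$ on $W$, and its complex linear part is $d$. So the singular strata contribute to \eqref{mainfla} independently of $t$. We show that the term of the open stratum $S$ differs for $t=0$ and $t=1$. Since \eqref{mainfla} holds for $J_0$, it then fails for $J_1$.

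Repeat the proof of Proposition \ref{invariance} with the family $J_t$, keeping the boundary term \eqref{bdryterm} at $F$. The difference of the two values of $I_S$ is, up to sign,
\begin{equation}\label{anomaly}
\int_{[0,1]\times\Sigma\times S^5}\Omega_S|_{r=0}.
\end{equation}
Here the cone $W\qu S^1$ is $\C^3$, with coordinates $z=w_-w_+$ and K\"ahler potential proportional to $|z|$, and $S^5$ is its link.

Let $\xi=\mathrm{diag}(i,i,i,-i)$ be the generator of the action. By Lemma \ref{boundary}, on the boundary $\Theta=\Theta_{\rm flat}+ta\,\xi$, where $a=g_0(\xi u,nu)$ is a nonzero constant multiple of $\mathrm{Im}(z_1d\zeta)$. The slice is $T\Sigma\oplus\C u\oplus u_+^\perp$, and $P\xi P=0\oplus0\oplus i$. The reduced connection is that of the cone, minus $ta\,P\xi P$.

The curvature of the cone vanishes on $\C u$. On $u_+^\perp$ it is half the Fubini-Study curvature of $T\C\mathrm P^2$. So its Chern form is $(1+\varkappa)^3$, where $\varkappa$ is half the Fubini-Study form.

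The form $dt$ enters the curvature only through $\lambda:=\frac1{2\pi}d(ta)$, where it is multiplied by $a$. Since $a\wedge a=0$, the terms $ta\wedge\bar\nabla(P\xi P)$ do not contribute to \eqref{anomaly}. We may thus compute with
\[
c_1=3\varkappa+2\lambda,\qquad c_2=3\varkappa^2+3\varkappa\lambda+\lambda^2,\qquad c_3=c_4=0.
\]
Each factor $\lambda$ has degree one along $\Sigma$, so only the monomial $\varkappa^2\lambda^2$ contributes. Its coefficient in $\Td_4=\frac1{720}(-c_1^4+4c_1^2c_2+3c_2^2)$ is
\[
\frac{-216+228+45}{720}=\frac{19}{240}\neq0.
\]
Finally, $\lambda^2$ contributes a nonzero multiple of $t\,dt\wedge a\wedge da$, and $a\wedge da$ is a nonzero multiple of $(z_1d\bar z_1-\bar z_1dz_1)\wedge d\zeta\wedge d\bar\zeta$. Hence \eqref{anomaly} is a nonzero multiple of $\int_{S^5}|z_1|^2$, independent of $m$. \qed

\subsection{Examples}
Suppose that $H$ acts freely on $Z_W\setminus0\neq\emptyset$. Then the punctured cone is the complement of the zero section in $\mathcal O(-1)$ over the orbifold $D=\mathbb P(W)\qu H$. Its tangent bundle, with its connection, is pulled back from the bundle $W/(\h_\C\otimes\mathcal O(-1))$ on $D$. Integrating \eqref{recursion} over the fibers gives a closed formula in equivariant characteristic classes:
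\begin{equation}\label{isolated}
\mu_\tau(y)=\mathcal P_\tau(y)-\int_D\frac{\Td(W)}{c_1(\mathcal O(-1))\,\Td(\h_\C\otimes\mathcal O(-1))}\,(y).
\end{equation}

Let $H=S^1$ and let $y$ be a scalar. For weights $(p,-q)$ with $p,q>0$ coprime, $D$ is a point with isotropy group of order $p+q$, and
\[
\mu_\tau(y)=\frac1{1-e^{-(p+q)y}}-\frac1{(p+q)(1-e^{-y})},\qquad\mu_\tau(0)=\frac12-\frac1{2(p+q)}.
\]

For weights $(1,1,-1,-1)$, the orbifold $D$ is $\C\mathrm P^1\times\C\mathrm P^1$ with generic isotropy $\Z/2$. Let $u$ and $v$ be half the difference and half the sum of the two hyperplane classes. Then \eqref{isolated} reads
\[
\mu_\tau(y)=\frac{1+e^{-2y}}{(1-e^{-2y})^3}-\frac12\int_{\C\mathrm P^1\times\C\mathrm P^1}\frac{\Td(y+u)^2\Td(y-u)^2}{(y-v)\Td(y-v)}\,.
\]
The first term is $e^{2y}(\frac1{4y^3}+O(y))$, and the subtracted term is $e^{2y}(\frac1{4y^3}-\frac1{32}+O(y))$. So $\mu_\tau(0)=\frac1{32}$.

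For a nonabelian example, let $SU(2)$ act on $(\C\mathrm P^1)^6$ with $L=\mathcal O(1,\dots,1)$. The quotient is the Segre cubic. Its ten singular points have the slice type just considered, up to a kernel of order two which does not affect \eqref{recursion}. Hence
\[
\RR^{SU(2)}(M,L^m)=\int_{\M_0^{\rm reg}}e^{m\omega_0}\Td(\M_0^{\rm reg})+\frac5{16}.
\]
Taking $m=0$, we find $\int c_1c_2=33/2$ for the reduced metric on the regular part.

\begin{rem}\label{rem:DIR}
The proof of \cite[Theorem 1.1]{DIR} treats each fixed component $F\subset Z$ as a component of the fixed set of every nontrivial group element. This amounts to assuming that the normal weights are $\pm1$, and for other weights the formula stated there needs a further term.

To see this, take $S^2\times S^2$ with areas $3$ and $1$, and let the moment map vanish at a fixed point with weights $(1,-2)$. The action on the rest of $Z$ is free, and $\RR^{S^1}(M,L^m)=m+1$. In the formula of \cite{DIR}, the second and third terms vanish. The first term is affine in the connection. It is therefore the mean $m+\frac78$ of the limits $m+1$ and $m+\frac34$ of the Todd integrals over the neighboring regular quotients. In \eqref{mainfla}, the quotient is a sphere with one cone point of angle $2\pi/3$, and the two terms are $m+\frac23$ and $\mu_\tau(0)=\frac13$.
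\end{rem}

\end{document}
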